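\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\dfn}{\doteq}
\newcommand{\st}{\ ;\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}_{P,Q}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\gev}{\mathscr{G}}
\DeclareMathOperator{\ran}{ran}

\title[Finite dimensional cohomology of invariant systems]{An algebraic approach to finite dimensional cohomology of invariant differential systems}
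\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ara\'ujo's theorem characterizing finite dimensionality of the cohomology of a complex of operators that commute with the Laplacian of a compact manifold. The proof rests on the Cayley-Hamilton Theorem. It uses neither the topology of the function spaces nor estimates on symbols, treats all the spaces at once, and needs no summability hypothesis on the weight. We also recover, by an equally elementary argument, the passage from smooth to Gevrey solvability and cohomology for left-invariant involutive structures on compact Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

When a differential operator on a compact manifold commutes with the Laplacian, the equation it defines splits into finite dimensional linear systems, one for each eigenvalue. Their solutions need not add up to a function of the desired regularity, and the global theory of such operators is largely about deciding when they do.

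Greenfield and Wallach~\cite{gw73} characterized global hypoellipticity in this setting through lower bounds on the symbol. Ara\'ujo~\cite{araujo19} carried their method over to systems, and to scales of spaces that include smooth, Gevrey and real-analytic functions and their duals. Similar bounds govern the closed range theorems of Kirilov, de Moraes and Tokoro~\cite{kmt25}. For recent work on the cohomology of left-invariant structures, see~\cite{afjr26} in the essentially real case and~\cite{jjnw26} in the CR case.

Our subject is the main theorem of~\cite{araujo19}, which is Theorem~7.2 there.\footnote{We follow the numbering of the arXiv version.} It concerns a complex $\V^r \xrightarrow{Q} \V^m \xrightarrow{P} \V^n$ of operators commuting with the Laplacian, where $\V$ is one of four spaces attached to a weight $\omega$. Informally:
\begin{quote}
The cohomology is finite dimensional exactly when only finitely many eigenspaces carry cohomology and $Q$ is hypoelliptic modulo its kernel. It is then the direct sum of the cohomologies of the eigenspaces.
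\end{quote}
The difficult part is to extract hypoellipticity from finite dimensionality. In~\cite{araujo19} one first shows that $Q$ has closed range, using open mapping theorems for Fr\'echet and DFS spaces. Closed range is then related to hypoellipticity space by space, through lower bounds on the symbol, singular solutions built when these bounds fail, and a closed range criterion for DFS spaces.

We replace this chain by one observation (Lemma~\ref{lem:key}). The operator $\omega(\Delta)$ acts on the cohomology, so if the latter is finite dimensional then some monic polynomial in $\omega(\Delta)$ annihilates it. That polynomial can be inverted away from finitely many eigenvalues, and hence the remaining eigenvalues contribute nothing. The complete proof is in Section~\ref{sec:cohom} and relies only on the definitions and the elementary lemma of Section~\ref{sec:spaces}.

In Section~\ref{sec:app} we deduce the result highlighted in the introduction of~\cite{araujo19}: for a left-invariant involutive structure on a compact Lie group, closed range and finite dimensional cohomology pass from the smooth to the Gevrey category. We also obtain the criterion for left-invariance of cohomology classes. The only additional input is the classical description of smooth and Gevrey functions by eigenfunction expansions. The symbol estimates of~\cite{araujo19}, and the comparisons with $L^2$ and with distributions derived from them, are not needed and are not reproved.

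The framework and the statements are Ara\'ujo's, as is, in substance, the easy half of the proof of Theorem~\ref{thm:main}. Letting a commuting operator act on cohomology and discarding the part where it is invertible is an old device, familiar from the Casimir proof of Whitehead's lemmas (see~\cite{ce48}). The truncation argument of Proposition~\ref{prop:closed} appears in special cases in~\cite[Section~3]{araujo19} and~\cite[Section~3]{afjr26}. Lemma~\ref{lem:transfer} is a simple instance of factorization of analytic vectors (cf.~\cite{goodman69,gkl12}), and conjugation by $e^{t\omega(\Delta)}$ is already used in the proof of~\cite[Theorem~6.7]{araujo19}. Our contribution is the use of these devices to remove the functional analysis and the symbol estimates from the proofs.

\section{Formal operators and weighted spaces} \label{sec:spaces}

Let $\Delta \geq 0$ be the Laplace-Beltrami operator of a compact, connected Riemannian manifold. Its eigenvalues form a sequence $\sigma(\Delta)$ tending to infinity. Each eigenspace $E_\lambda$ is finite dimensional and carries the $L^2$ norm $\|\cdot\|$. We set
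\[
  \Pi \dfn \prod_{\lambda \in \sigma(\Delta)} E_\lambda, \qquad \Sigma \dfn \bigoplus_{\lambda \in \sigma(\Delta)} E_\lambda,
\]
and write $a(\lambda)$ for the components of an element $a$ of $\Pi$ or of $\Pi^k$. Every function $b: \sigma(\Delta) \to \C$ defines a \emph{multiplier} $b(\Delta)$ by $(b(\Delta)a)(\lambda) \dfn b(\lambda) a(\lambda)$. For a finite set $F \subset \sigma(\Delta)$, the \emph{truncation} $\pi_F$ is the multiplier given by the indicator function of $F$. It takes values in $\Sigma$.

A \emph{$\Delta$-invariant formal differential operator} ($\Delta$FDO) is an endomorphism of $\Pi$ that commutes with $\Delta$ and is continuous for the product topology. It preserves each $E_\lambda$ and, as $\Sigma$ is dense, acts componentwise. A matrix $Q: \Pi^r \to \Pi^m$ of $\Delta$FDOs is therefore the same as a family of linear maps $\widehat{Q}(\lambda): E_\lambda^r \to E_\lambda^m$, with $(Qu)(\lambda) = \widehat{Q}(\lambda) u(\lambda)$. In particular, \emph{$Q$ commutes with all multipliers}.

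A \emph{weight} is an increasing, unbounded function $\omega: \sigma(\Delta) \to [0,\infty)$. For $t \in \R$ it defines the Hilbert space
\[
  \D_{\omega,t} \dfn \Big\{ a \in \Pi \st \sum_{\lambda} e^{2t\omega(\lambda)} \|a(\lambda)\|^2 < \infty \Big\}.
\]
From now on $\V$ denotes any one of
\begin{equation} \label{eq:spaces}
  \D_{(\omega)} \dfn \bigcap_{t > 0} \D_{\omega,t}, \qquad
  \D_{\{\omega\}} \dfn \bigcup_{t > 0} \D_{\omega,t}, \qquad
  \D'_{(\omega)} \dfn \bigcup_{t < 0} \D_{\omega,t}, \qquad
  \D'_{\{\omega\}} \dfn \bigcap_{t < 0} \D_{\omega,t}.
\end{equation}
Besides the inclusion $\Sigma \subset \V$, the main theorem uses just one property of these spaces.

\begin{Lem} \label{lem:mult}
If $|b| \leq C(1 + \omega)$ for some $C > 0$, then $b(\Delta) \V \subset \V$.
\begin{proof}
For $\epsilon > 0$ we have $1 + \omega \leq (1 + 1/\epsilon) e^{\epsilon\omega}$, so $b(\Delta) \D_{\omega,t} \subset \D_{\omega,t'}$ whenever $t' < t$. This suffices, because in~\eqref{eq:spaces} the parameter ranges over an open half-line.
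\end{proof}
\end{Lem}

\begin{Def} \label{def:agh}
A matrix $Q: \Pi^r \to \Pi^m$ of $\Delta$FDOs is \emph{almost $\V$ globally hypoelliptic} if for each $u \in \Pi^r$ with $Qu \in \V^m$ there is $v \in \ker Q$ with $u - v \in \V^r$. Equivalently,
\begin{equation} \label{eq:agh}
  Q\Pi^r \cap \V^m \subset Q\V^r.
\end{equation}
\end{Def}
This is the notion used in~\cite[Section~7]{araujo19}.

\section{Cohomology and regularity} \label{sec:cohom}

Let $Q: \Pi^r \to \Pi^m$ and $P: \Pi^m \to \Pi^n$ be matrices of $\Delta$FDOs such that $PQ = 0$, $Q\V^r \subset \V^m$ and $P\V^m \subset \V^n$. We put
\[
  Z \dfn \{ f \in \V^m \st Pf = 0 \}, \qquad B \dfn Q\V^r, \qquad \HH(\V) \dfn Z/B,
\]
and define $\HH(\Sigma)$ and $\HH(E_\lambda)$ in the same way. Since $P$ and $Q$ act componentwise,
\begin{equation} \label{eq:sum}
  \HH(\Sigma) = \bigoplus_{\lambda} \HH(E_\lambda), \qquad \HH(E_\lambda) = \frac{\ker \widehat{P}(\lambda)}{\ran \widehat{Q}(\lambda)}.
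\end{equation}
The inclusion $\Sigma \subset \V$ induces a linear map $\jmath: \HH(\Sigma) \to \HH(\V)$.

\begin{Lem} \label{lem:key}
If $\HH(\V)$ is finite dimensional, then there is a finite set $F \subset \sigma(\Delta)$ such that
\begin{equation} \label{eq:key}
  f - \pi_F f \in B, \quad \forall f \in Z.
\end{equation}
\begin{proof}
The multiplier $\omega(\Delta)$ preserves $\V$ and commutes with $P$ and $Q$, so it induces an endomorphism of $Z/B$. By the Cayley-Hamilton Theorem there is a monic polynomial $\chi$ such that $\chi(\omega(\Delta)) Z \subset B$. As $\omega(\lambda) \to \infty$, the set
\[
  F \dfn \{ \lambda \in \sigma(\Delta) \st |\chi(\omega(\lambda))| < 1 \}
\]
is finite. Let $b \dfn 0$ on $F$ and $b \dfn 1/(\chi \circ \omega)$ outside $F$. Then $|b| \leq 1$, so $b(\Delta)$ preserves $\V$. Given $f \in Z$, write $\chi(\omega(\Delta)) f = Qw$ with $w \in \V^r$. Then
\[
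  f - \pi_F f = b(\Delta) \chi(\omega(\Delta)) f = Q \big( b(\Delta) w \big) \in B. \qedhere
\]
\end{proof}
\end{Lem}

\begin{Thm} \label{thm:main}
Let $\omega$ be any weight and $\V$ any of the spaces~\eqref{eq:spaces}. The following are equivalent.
\begin{enumerate}
\item $\HH(\V)$ is finite dimensional.
\item $\HH(\Sigma)$ is finite dimensional and $Q$ is almost $\V$ globally hypoelliptic.
\end{enumerate}
When they hold, $\jmath$ is an isomorphism, and so
\[
  \dim \HH(\V) = \sum_{\lambda \in \sigma(\Delta)} \dim \frac{\ker \widehat{P}(\lambda)}{\ran \widehat{Q}(\lambda)}.
\]
\begin{proof}
The map $\jmath$ is always injective: if $f = Qu$ vanishes outside a finite set $S$, then $f = Q\pi_S u \in Q\Sigma^r$. It is onto whenever~\eqref{eq:key} holds for some finite $F$, because $\pi_F f$ is then a cocycle in $\Sigma^m$ cohomologous to $f$.

Assume (1) and take $F$ from Lemma~\ref{lem:key}. Then $\jmath$ is an isomorphism, so $\HH(\Sigma)$ is finite dimensional and~\eqref{eq:sum} gives the formula for the dimension. If $u \in \Pi^r$ and $f \dfn Qu \in \V^m$, then $f \in Z$ and
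\[
  f = Q \pi_F u + (f - \pi_F f) \in B,
\]
which is~\eqref{eq:agh}. This proves (2).

Assume (2). By~\eqref{eq:sum} the set $F \dfn \{ \lambda \st \HH(E_\lambda) \neq 0 \}$ is finite. If $f \in Z$, then $f(\lambda) \in \ran \widehat{Q}(\lambda)$ for all $\lambda \notin F$, whence $f - \pi_F f \in Q\Pi^r \cap \V^m \subset B$. So~\eqref{eq:key} holds, $\jmath$ is onto, and (1) follows.
\end{proof}
\end{Thm}

\begin{Rem}
In~\cite[Theorem~7.2]{araujo19} it is also assumed that $\sum_\lambda e^{-\rho\omega(\lambda)} < \infty$, for some $\rho > 0$ in the case of $\D_{(\omega)}$ and $\D'_{(\omega)}$, and for all $\rho > 0$ in the other two cases. We made no use of this. For instance, Theorem~\ref{thm:main} applies to the union of the Sobolev spaces of positive order on the circle. This is $\D_{\{\omega\}}$ with $\omega(\lambda) = \log(1 + \lambda)$, and the series diverges for $\rho \leq 1/2$.
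\end{Rem}

\section{Applications} \label{sec:app}

\subsection{Closed range}

We now give the intersections in~\eqref{eq:spaces} their projective limit topologies, and the unions their locally convex injective limit topologies. The maps $a \mapsto a(\lambda)$ are continuous on $\V$, and $\pi_F a \to a$ in $\V$ as $F$ exhausts $\sigma(\Delta)$, since both facts hold in every $\D_{\omega,t}$.

\begin{Prop} \label{prop:closed}
If $Q\V^r \subset \V^m$, then the closure of $Q\V^r$ in $\V^m$ is $Q\Pi^r \cap \V^m$. Hence $Q: \V^r \to \V^m$ has closed range if and only if $Q$ is almost $\V$ globally hypoelliptic.
\begin{proof}
The space
\begin{equation} \label{eq:closure}
  Q\Pi^r \cap \V^m = \{ f \in \V^m \st f(\lambda) \in \ran \widehat{Q}(\lambda), \ \forall \lambda \}
\end{equation}
contains $Q\V^r$, and it is closed because the maps $f \mapsto f(\lambda)$ are continuous. Each of its elements $f = Qu$ is the limit of the truncations $\pi_F f = Q\pi_F u \in Q\V^r$.
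\end{proof}
\end{Prop}

\begin{Rem}
For $\V = \D_\star$, with $\star = (\omega)$ or $\{\omega\}$, a variant of Definition~\ref{def:agh} tests only $u \in (\D'_\star)^r$ \cite[Definition~6.1]{araujo19}. Under the summability hypothesis made there, bounded sequences belong to $\D'_\star$, and the two notions agree. Indeed, assume the variant and let $Qu \in \D_\star^m$ with $u \in \Pi^r$. We may suppose that $u(\lambda) \perp \ker \widehat{Q}(\lambda)$ for all $\lambda$. Let $b(\lambda) \dfn 1/\max\{1, \|u(\lambda)\|\}$. Then $u' \dfn b(\Delta)u$ is bounded and $Qu' \in \D_\star^m$, so $u' - v \in \D_\star^r$ for some $v \in \ker Q$. By orthogonality $\|u'(\lambda)\| \leq \|u'(\lambda) - v(\lambda)\|$, so $u' \in \D_\star^r$. In particular $\|u'(\lambda)\| \to 0$. This forces $b(\lambda) = 1$ for all but finitely many $\lambda$, and therefore $u \in \D_\star^r$.
\end{Rem}

\subsection{Smooth and Gevrey cohomology}

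Let $G$ be a compact, connected Lie group with a bi-invariant metric. We identify a function in $L^2(G)$ with the sequence of its projections onto the spaces $E_\lambda$. Denote by $\gev^s(G)$ the Gevrey class of order $s \geq 1$, with its usual topology, so that $\gev^1(G)$ consists of the real-analytic functions. We use two classical facts:
\begin{align}
  \cinfty(G) &= \D_{(\omega_\infty)}, & \omega_\infty(\lambda) &\dfn \log(1 + \lambda), \label{eq:smooth} \\
  \gev^s(G) &= \D_{\{\omega_s\}}, & \omega_s(\lambda) &\dfn (1 + \lambda)^{1/(2s)}. \label{eq:gevrey}
\end{align}
The first is an identity of Fr\'echet spaces, by elliptic regularity and the Sobolev embedding. The second is needed only as an identity of sets. It is due to Seeley~\cite{seeley69} for $s = 1$; see~\cite{fm95,dr14} for all $s$. (It is often stated with a bound on each component in place of a sum of squares, which is equivalent by Weyl's law.)

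\begin{Lem} \label{lem:transfer}
If a matrix $Q$ of $\Delta$FDOs is almost $\cinfty(G)$ globally hypoelliptic, then it is almost $\gev^s(G)$ globally hypoelliptic.
\begin{proof}
Let $f = Qu \in \gev^s(G)^m$ with $u \in \Pi^r$. Choose $t > 0$ such that $f \in \D_{\omega_s,2t}^m$, and let $T \dfn e^{t\omega_s(\Delta)}$, an invertible multiplier on $\Pi$. Then $Q(Tu) = Tf \in \D_{\omega_s,t}^m \subset \cinfty(G)^m$, so $Tf = Qw$ for some $w \in \cinfty(G)^r$. Thus $f = Q(T^{-1}w)$, and $T^{-1}w \in \D_{\omega_s,t}^r \subset \gev^s(G)^r$ because $w \in L^2(G)^r$.
\end{proof}
\end{Lem}

Let $\VV \subset \C TG$ be a left-invariant involutive subbundle and $\mathrm{T}' \subset \C T^*G$ its annihilator. Let $\mathrm{T}'^{p,q}$ be spanned by the exterior products of $p + q$ covectors of which at least $p$ lie in $\mathrm{T}'$. The exterior derivative induces on the bundles $\Lambda^{p,q} \dfn \mathrm{T}'^{p,q} / \mathrm{T}'^{p+1,q-1}$ a complex $\dd': \Lambda^{p,q} \to \Lambda^{p,q+1}$; we set $\Lambda^{p,-1} \dfn 0$.

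Trivialize these bundles by classes of left-invariant forms. The exterior derivative of such a form is again left-invariant. By the Leibniz rule, $\dd'$ thus becomes a matrix with entries $X + c$, where $X$ is a complex left-invariant vector field and $c \in \C$. These entries have real-analytic coefficients, so they preserve $\cinfty(G)$ and $\gev^s(G)$. They commute with $\Delta$, since real left-invariant fields generate right translations, which are isometries. They therefore preserve each $E_\lambda$ and act termwise on the expansion of a smooth function. So $\dd'$ is a matrix of $\Delta$FDOs. We write $H^{p,q}_\VV(G; \cdot)$ for its cohomology with coefficients in a given space.

\begin{Thm} \label{thm:gevrey}
Fix a bidegree $(p,q)$ and $s \geq 1$.
\begin{enumerate}
\item If $\dd': \cinfty(G; \Lambda^{p,q-1}) \to \cinfty(G; \Lambda^{p,q})$ has closed range, then so does $\dd': \gev^s(G; \Lambda^{p,q-1}) \to \gev^s(G; \Lambda^{p,q})$.
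\item If $H^{p,q}_\VV(G; \cinfty(G))$ is finite dimensional, then the inclusions induce isomorphisms of finite dimensional spaces
\[
  \bigoplus_{\lambda} H^{p,q}_\VV(G; E_\lambda) \longrightarrow H^{p,q}_\VV(G; \gev^s(G)) \longrightarrow H^{p,q}_\VV(G; \cinfty(G)).
\]
The same is true if $H^{p,q}_\VV(G; \gev^s(G))$ is finite dimensional and the hypothesis of (1) holds.
\end{enumerate}
\begin{proof}
Let $Q$ and $P$ be the operators $\dd'$ on $\Lambda^{p,q-1}$ and $\Lambda^{p,q}$, respectively.

(1) By Proposition~\ref{prop:closed} and Lemma~\ref{lem:transfer}, the range of $Q$ on Gevrey sections is the space~\eqref{eq:closure} with $\V = \gev^s(G)$. It is closed because the projections onto the $E_\lambda$ are continuous on $\gev^s(G)$.

(2) Under either hypothesis, Theorem~\ref{thm:main} shows that $\HH(\Sigma)$ is finite dimensional. Also, $Q$ is almost $\cinfty(G)$ globally hypoelliptic, by Theorem~\ref{thm:main} in the first case and by Proposition~\ref{prop:closed} in the second. By Lemma~\ref{lem:transfer}, condition (2) of Theorem~\ref{thm:main} now holds for both $\gev^s(G)$ and $\cinfty(G)$. Hence the first arrow and the composite of the two arrows are isomorphisms, and then so is the second arrow.
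\end{proof}
\end{Thm}

\subsection{Left-invariant classes}

We end with~\cite[Theorem~8.1]{araujo19}.

\begin{Cor}
Suppose that $H^{p,q}_\VV(G; \cinfty(G))$ is finite dimensional. Then all its classes have left-invariant representatives if and only if $H^{p,q}_\VV(G; E_\lambda) = 0$ for every eigenvalue $\lambda \neq 0$.
\begin{proof}
A section of $\Lambda^{p,q}$ is left-invariant exactly when its coefficients are constant, that is, lie in $E_0$. The classes with a left-invariant representative therefore form the image, under the isomorphism $\jmath$, of the summand $\lambda = 0$ in~\eqref{eq:sum}.
\end{proof}
\end{Cor}

\begin{thebibliography}{99}

\bibitem{araujo19} G.~Ara\'ujo, \emph{Global regularity and solvability of left-invariant differential systems on compact Lie groups}, Ann. Global Anal. Geom. \textbf{56} (2019), 631--665; arXiv:1902.03060.

\bibitem{afjr26} G.~Ara\'ujo, I.~A.~Ferra, M.~R.~Jahnke and L.~F.~Ragognette, \emph{Real involutive systems on compact Lie groups}, arXiv:2602.22210 (2026).

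\bibitem{ce48} C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem{dr14} A.~Dasgupta and M.~Ruzhansky, \emph{Gevrey functions and ultradistributions on compact Lie groups and homogeneous spaces}, Bull. Sci. Math. \textbf{138} (2014), 756--782; arXiv:1208.1883.

\bibitem{fm95} K.~Fujita and M.~Morimoto, \emph{Gevrey classes on compact real analytic Riemannian manifolds}, Tokyo J. Math. \textbf{18} (1995), 341--355.

\bibitem{gkl12} H.~Gimperlein, B.~Kr\"otz and C.~Lienau, \emph{Analytic factorization of Lie group representations}, J. Funct. Anal. \textbf{262} (2012), 667--681; arXiv:0910.0177.

\bibitem{goodman69} R.~Goodman, \emph{Analytic and entire vectors for representations of Lie groups}, Trans. Amer. Math. Soc. \textbf{143} (1969), 55--76.

\bibitem{gw73} S.~J.~Greenfield and N.~R.~Wallach, \emph{Remarks on global hypoellipticity}, Trans. Amer. Math. Soc. \textbf{183} (1973), 153--164.

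\bibitem{jjnw26} H.~Jacobowitz, M.~R.~Jahnke, V.~Novelli and K.~Wehler, \emph{Cohomology of CR structures on compact Lie groups}, arXiv:2606.12377 (2026).

\bibitem{kmt25} A.~Kirilov, W.~A.~A.~de Moraes and P.~M.~Tokoro, \emph{Global solutions for systems of strongly invariant operators on closed manifolds}, arXiv:2502.18660 (2025).

\bibitem{seeley69} R.~T.~Seeley, \emph{Eigenfunction expansions of analytic functions}, Proc. Amer. Math. Soc. \textbf{21} (1969), 734--738.

\end{thebibliography}

\end{document}
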